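\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\title{The outer zeros of a dynamical zeta function for deterministic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear map of slope $\Lambda$, lifted to the real line, has a fractal diffusion coefficient $D(\Lambda)$ that can be extracted from the smallest zero of a dynamical zeta function $\zeta^{-1}(z,\beta)$. We determine how all the other zeros $z_j$ are distributed when ${\rm Re}\,\beta\neq0$. For every slope their moduli follow the concave majorant of the distance travelled by the critical orbit, for all $\beta$ outside a set of Hausdorff dimension zero. For every such ${\rm Re}\,\beta\ne0$, with no exceptional values, and almost every slope, they gather on rings that accumulate at the natural boundary $|z|=\Lambda$, and their counting function has an explicit Brownian limit law. These outer zeros also determine the diffusion coefficient: $\sum_{j\le n}\log^2(\Lambda/|z_j|)\sim\frac{\pi^2}{6}({\rm Re}\,\beta)^2D\log n$.
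\end{abstract}

\maketitle

Periodic orbit theory turns questions about chaotic transport into questions about the zeros of a zeta function \cite{POE}. For a piecewise linear map with a finite grammar this function is rational, and there are finitely many zeros to find. A typical map has infinitely many pruning rules. The standard example is the lifted linear map of Klages and Dorfman \cite{KD}, whose diffusion coefficient depends on the slope in a fractal way. Groeneveld and Klages \cite{GK} found exact series for its transport coefficients. Cristadoro \cite{C} obtained its zeta function for all slopes from the weighted kneading theory of Baladi and Ruelle \cite{BR}, and computed $D$ from the smallest zero. Later work clarified the regularity of $D$: Keller, Howard and Klages \cite{KHK} proved that it is Lipschitz up to a squared logarithm.

Much less is known about the remaining zeros. The general theory of \cite{BK} covers a disc fixed by the fastest orbit, which for a typical slope contains finitely many of them. For constant weights, the zeta function of the related $\beta$-transformation was studied in \cite{FLP}, and Suzuki \cite{Su} proved that a non-leading eigenvalue exists for an open dense set of slopes. Butterley, Canestrari and Jain \cite{BCJ} showed that the orbits of the discontinuities force essential spectrum. None of these works counts the zeros near the boundary of the domain of analyticity.

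Here we carry out this count for the zeta function of \cite{C}, with ${\rm Re}\,\beta\ne0$. Theorem \ref{th1} holds for every slope and compares the zeros with a Newton polygon built from the critical orbit. Theorem \ref{th2} gives their laws for typical slopes, including a formula for $D$ that is unchanged if any finite number of zeros is discarded. Newton polygons are a classical guide to the moduli of roots \cite{O}, and Kabluchko and Zaporozhets \cite{KZ} used them to find rings of roots for polynomials with independent, very heavy tailed coefficients. For power series, however, the polygon gives only an upper bound: $\exp[t/(1-t)]$ has coefficients $\rme^{(2+o(1))\sqrt n}$ and no zeros at all. Most of our work goes into the lower bound.

\section{Critical orbit and kneading determinant}

We centre the unit cell at the origin, $I=(-\frac12,\frac12]$. For $\Lambda\ge2$ put
\begin{equation}
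g(x+n)=\Lambda x+n,\qquad f(x)=\Lambda x-\sigma(x)\qquad (x\in I,\ n\in\mathbb Z),
\end{equation}
where the jumping number $\sigma(x)$ is the integer for which $f(x)\in I$. The largest jump is $M=\sigma(\frac12)$. With $t=z/\Lambda$ the zeta function is
\begin{equation}
\zeta^{-1}(z,\beta)=\prod_p\left(1-t^{n_p}\rme^{\beta\sigma_p}\right),
\end{equation}
where $p$ runs over the prime cycles of $f$, with period $n_p$ and total jump $\sigma_p$. The diffusion coefficient is $D=\lim_n\langle(g^n(x)-x)^2\rangle/2n$, the average being taken with the invariant density of $f$.

The critical orbit is $x_n=f^n(\frac12)$, and $N_n=\sum_{i<n}\sigma(x_i)$ is the cell it has reached at time $n$. We also write
\begin{equation}
m_n=N_n-\frac12,\qquad a_n=|m_n|-\frac12 .
\end{equation}
Thus $a_n$ is an integer, $0\le a_n\le Mn$, and it differs from $|N_n|$ by at most one.

The discontinuities of $f$ lie at $k/\Lambda$, for half-integers $|k|<M$. Define the invariant coordinates
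\[
\theta_k(x)=\sum_{n\ge0}t^n\rme^{\beta[\sigma(x)+\dots+\sigma(f^{n-1}x)]}\,{\rm sgn}\,(f^nx-k/\Lambda).
\]
The kneading determinant $\Delta$ is the determinant of the matrix whose $(k,l)$ entry is half the jump of $\theta_l$ at $k/\Lambda$. The theorem of Baladi and Ruelle \cite{BR}, in the form used in \cite{C}, says that
\begin{equation}\label{BRe}
\Delta=(1-t\cosh M\beta)\,\zeta^{-1}\prod_{\tilde p}\left(1-t^{n_{\tilde p}}\rme^{\beta\sigma_{\tilde p}}\right)^{-1},
\end{equation}
where $\tilde p$ runs over the cycles through the end points of $I$, if there are any. As observed in \cite{C}, the matrix is the identity plus a matrix of rank one, so that
\[
\Delta=1+\frac t2\sum_k\rme^{\beta k}\left[\rme^{\beta/2}\theta_k(-{\textstyle\frac12}^+)-\rme^{-\beta/2}\theta_k({\textstyle\frac12}^-)\right].
\]
The two orbits that appear here are mirror images. For integers $|j|\le M$ we have $\sum_k\rme^{\beta k}{\rm sgn}(j-k)=(\rme^{\beta j}-\cosh M\beta)/\sinh(\beta/2)$. Therefore
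\[
\Delta=1-\sum_{n\ge0}t^{n+1}\,\frac{\sinh\beta m_{n+1}-\cosh M\beta\,\sinh\beta m_n}{\sinh(\beta/2)}=(1-t\cosh M\beta)\,F,
\]
where
\begin{equation}\label{F}
\fl F(t,\beta)=\sum_{n\ge0}c_nt^n,\qquad c_n=-\frac{\sinh\beta m_n}{\sinh(\beta/2)}=-{\rm sgn}(m_n)\sum_{|i|\le a_n}\rme^{\beta i},\qquad c_0=1 .
\end{equation}
This is only a convenient form of the known solution \cite{GK,C}. Inserting the smallest zero $z=\rme^{-D\beta^2+\dots}$ gives back $D=\sum m_n^3\Lambda^{-n}/(6\sum nm_n\Lambda^{-n})$.

Since $F$ is even in $\beta$, we assume from now on that $b={\rm Re}\,\beta>0$. Summing the geometric series in (\ref{F}) gives
\begin{equation}\label{size}
\frac{1-\rme^{-b}}2\le|c_n|\,\rme^{-ba_n}\le\min\left\{2a_n+1,\frac1{1-\rme^{-b}}\right\}.
\end{equation}
The radius of convergence of $F$ is thus $\rme^{-bv}$, where $v=\limsup a_n/n$. The factors belonging to the cycles $\tilde p$ do not vanish in $|t|<\rme^{-bv}$. By (\ref{BRe}), $F$ and $\zeta^{-1}$ have the same zeros in this disc, and they are equal if the critical orbit is not periodic.

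We list these zeros with multiplicity as
\begin{equation}
z_j=\Lambda\,\rme^{-\epsilon_j+\rmi\phi_j},\qquad\epsilon_1\ge\epsilon_2\ge\dots,\qquad L_n=\epsilon_1+\dots+\epsilon_n .
\end{equation}
If there are finitely many, we complete the list by setting $\epsilon_j=bv$. For $s>bv$ let $\mathcal N(s)$ be the number of $\epsilon_j>s$. Jensen's formula reads
\begin{equation}\label{J}
J(s):=\frac1{2\pi}\int_0^{2\pi}\log|F(\rme^{-s+\rmi\phi},\beta)|\,\rmd\phi=\sum_j(\epsilon_j-s)^+ .
\end{equation}
So $J$ is nonnegative, convex and nonincreasing, its right derivative is $-\mathcal N$, and
\begin{equation}\label{Leg}
L_n=\inf_{s>bv}\,[J(s)+ns].
\end{equation}

\section{Relation between the zeros and the Newton polygon}

Let $K$ be the least concave function on $[0,\infty)$ with $K(n)\ge a_n$ for all $n$. It is piecewise linear, with slopes at least $v$. Its vertices, among which we count $0$, are integers at which $K(n)=a_n$. If there is a last vertex, the slope after it equals $v$.

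\begin{theorem}\label{th1}
Let $\Lambda\ge2$. There is a constant $C>0$ such that
\begin{equation}\label{upper}
L_n\le bK(n)+2\log n+C
\end{equation}
for all $n\ge1$ and all $\beta$ with $b>0$. For all such $\beta$ outside a set of Hausdorff dimension zero, and in particular for almost every real $\beta>0$,
\begin{equation}\label{newton}
\sum_{j\le n}\epsilon_j=b\,K(n)+O(\log^2n).
\end{equation}
\end{theorem}

The upper bound follows the classical argument. Let $p\ge v$ be the slope of a supporting line of $K$ at $n$, so that $a_k\le K(n)+p(k-n)$ for all $k$. Take $s=bp+1/n$ in (\ref{Leg}) and use (\ref{size}):
\[
L_n\le ns+\log\sum_k|c_k|\rme^{-sk}\le bK(n)+1+\log\sum_k(2Mk+1)\rme^{-k/n}.
\]
The last sum is $O(n^2)$, which proves (\ref{upper}).

For the lower bound we vary $\beta$, in the spirit of Herman's subharmonicity argument for Lyapunov exponents \cite{H}. We use Kiselman's minimum principle \cite{Ki}. It concerns a pseudoconvex domain in the variables $(\beta,w)$ that has connected fibres and is invariant under imaginary translations of $w$. If a plurisubharmonic function on this domain does not depend on ${\rm Im}\,w$, then its infimum over $w$ is subharmonic in $\beta$.

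The domain ${\rm Re}\,\beta>0$, ${\rm Re}\,w>v\,{\rm Re}\,\beta$ is convex, and $F(\rme^{-w},\beta)$ is holomorphic on it. Hence $J({\rm Re}\,w)+n\,{\rm Re}\,w$ is plurisubharmonic there, and by (\ref{Leg}) $L_n$ is subharmonic in $\beta$. It also has period $2\pi\rmi$. Consequently
\begin{equation}
h_n(q)=L_n-K(n)\,{\rm Re}\,\beta,\qquad q=\rme^{-\beta},
\end{equation}
is subharmonic in $0<|q|<1$ and bounded above by $H_n=2\log n+C$. It extends to a subharmonic function on the unit disc, with $h_n(0)=\limsup_{q\to0}h_n(q)$.

We claim that $h_n(0)\ge0$. Let $\beta=b$ be real and tend to infinity. Suppose first that $n\ge1$ is a vertex, and choose $p$ strictly between the two slopes that meet there. Then $a_k-pk$ has its only maximum at $k=n$, and it tends to $-\infty$ at least linearly. By (\ref{size}) and dominated convergence,
\[
F(t,b)=c_nt^n\,(1+o(1))\qquad\mbox{uniformly on }|t|=\rme^{-bp}.
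\]
By Rouch\'e's theorem there are exactly $n$ zeros inside this circle. Then (\ref{J}) gives $L_n=\log|c_n|+o(1)=bK(n)+o(1)$. Between two vertices $K$ is linear and $L_n$ is concave in $n$, so $L_n\ge bK(n)-o(1)$. Beyond a last vertex the same inequality follows from $\epsilon_j\ge bv$. This proves the claim.

It remains to show that $h_n$ is rarely very negative. The function $H_n-h_n$ is nonnegative and superharmonic, and it is at most $H_n$ at the origin. By the Riesz decomposition it is the Green potential of a measure $\mu$ plus a nonnegative harmonic function. Fix $r<1$ and put $r'=(1+r)/2$. The value at the origin shows that $\mu(|y|\le r')\le H_n/\log(1/r')$. The rest of the decomposition is nonnegative and harmonic in $|q|<r'$, so Harnack's inequality bounds it by a multiple of $H_n$ on $|q|\le r$. The Green function is at most $\log(2/|q-y|)$. Hence there are a constant $C_r$ and probability measures $\mu_n$ on the unit disc such that
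\[
H_n-h_n(q)\le C_rH_n\left[1+\int\log\frac2{|q-y|}\,\rmd\mu_n(y)\right]\qquad(|q|\le r).
\]
Let $\lambda$ be a probability measure on $|q|\le r$ that gives mass $O(\rho^\alpha)$ to every disc of radius $\rho$, for some $\alpha>0$. Then $\int|q-y|^{-\alpha/2}\rmd\lambda(q)$ is bounded in $y$. By convexity of the exponential,
\[
\sup_n\int\exp\left[\frac{\alpha\,(H_n-h_n)}{2C_rH_n}\right]\rmd\lambda<\infty .
\]
The set where $H_n-h_n>4\alpha^{-1}C_rH_n\log n$ therefore has $\lambda$-measure $O(n^{-2})$. By the Borel--Cantelli lemma, the Borel set $\{q:\liminf h_n(q)/\log^2n=-\infty\}$ is null for every such $\lambda$ and every $r$. By Frostman's lemma it has Hausdorff dimension zero. Theorem \ref{th1} is proved.

As a check take $\Lambda=3$. Then $N_n=n$, $K(n)=n$, $v=1$, and
\[
F=\frac{1-t(1+2\cosh\beta)}{(1-t\rme^{\beta})(1-t\rme^{-\beta})}.
\]
One finds $h_n(q)=\max\{0,\log|1+q+q^2|\}$, which is indeed subharmonic, bounded, and zero at the origin.

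The theorem also shows that every counting exponent larger than one occurs. Given digits $d_n\in\{0,1\}$, the equation $\frac12=2\Lambda^{-1}+\sum_{n\ge1}d_n\Lambda^{-n-1}$ has a solution $\Lambda\in[4,5)$. The tails $\sum_{i\ge0}d_{n+i}\Lambda^{-i-1}$ lie in $I$, so $\sigma(x_n)=d_n$ for $n\ge1$. We may thus arrange that $a_n\sim n^\alpha$ for any $0<\alpha<1$. Then (\ref{newton}) and the monotonicity of $\epsilon_j$ give $\mathcal N(s)\sim(\alpha b/s)^{1/(1-\alpha)}$, for $\beta$ outside the exceptional set.

\section{Typical slopes and Brownian motion}

Theorem \ref{th1} does not tell us whether a prescribed $\beta$ is exceptional. We now fix $\beta$, with $b>0$, and vary the slope instead. For a standard Brownian motion $W$ put
\begin{equation}
T_W(s)=\max_{y\ge0}\,(|W(y)|-sy),\qquad\kappa=b\sqrt{2D(\Lambda)} .
\end{equation}

\begin{prop}\label{pr}
Up to a countable set, $(2,\infty)$ is covered by countably many intervals $P$ with the following property. A slope $\Lambda$, uniformly distributed on $P$, can be defined on the same probability space as $W$ in such a way that almost surely $\kappa>0$, $v=0$ and, as $s\to0$,
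\begin{eqnarray}
J(s)=\kappa\,T_W(s/\kappa)+O(s^{-5/6}),\label{star}\\
\max_{|t|=\rme^{-s}}\log|F(t,\beta)|=J(s)+O(s^{-5/6}).\label{flat}
\end{eqnarray}
\end{prop}

We begin with the geometry of parameter space. Let $P=[\Lambda_1,\Lambda_2]\subset(2,\infty)$ contain no odd integer. A cylinder of order $n$ is a nonempty set of slopes in $P$ with prescribed $N_1,\dots,N_n$. On a cylinder $x_n$ is a polynomial in $\Lambda$, with derivative $x_n'=\sum_{i<n}\Lambda^{n-1-i}x_i$. Since $x_0=\frac12$ and $|x_i|\le\frac12$,
\begin{equation}\label{trans}
\frac{\Lambda-2}{2(\Lambda-1)}\,\Lambda^{n-1}\le x_n'\le\frac{\Lambda^n}{2(\Lambda-1)}\qquad(n\ge1).
\end{equation}
By induction each cylinder $\omega$ is an interval. Writing $\Lambda_\omega=\inf\omega$, we have $|\omega|\le C\Lambda_\omega^{-n}$, and so $\Lambda^n$ varies by a bounded factor on $\omega$. We shall need the estimate
\begin{equation}\label{sum}
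\sup_n\sum_{\omega\ {\rm of\ order}\ n}\Lambda_\omega^{-n}<\infty .
\end{equation}
To prove it, call $\omega$ full if $x_n(\omega)$ has length one or if $n=0$. A full cylinder has length at least a constant times $\Lambda_\omega^{-n}$, so the full cylinders of any one order contribute a bounded amount. When a cylinder splits into cylinders of the next order, all but the first and the last are full. Hence a full cylinder of order $i$ is the last full ancestor of at most $2^{n-i}$ cylinders of order $n$. The sum in (\ref{sum}) is therefore at most $C\sum_{i\le n}(2/\Lambda_1)^{n-i}$, which is bounded.

Next we use Schnellmann's invariance principle \cite[Theorem 2.6]{S}, in the following special case. Consider a smooth family of piecewise linear expanding maps with a fixed number of branches, each map having a unique invariant density, of full support. Follow the orbit of a point that depends smoothly on $\Lambda$ and is not an end point of a branch. Assume that:
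\begin{itemize}
\item[(I)] at $\Lambda_1$ the orbit avoids the end points of the branches, and the $\Lambda$-derivative of its $n$-th point is comparable with $(f^n)'$, uniformly in $n$;
\item[(II)] the map at $\Lambda_1$ is topologically mixing, and the Lasota--Yorke inequality for functions of bounded variation holds with uniform constants;
\item[(III)] the sum over cylinders of order $n$ of the reciprocal of that derivative is bounded in $n$.
\end{itemize}
Take an observable of bounded variation with positive asymptotic variance at $\Lambda_1$, and any $\gamma>2/5$. Then, after $\Lambda_2$ has been lowered, its centred and normalized Birkhoff sums along the orbit can be coupled with $W$ so that they equal $W(n)+O(n^\gamma)$ almost surely. By the usual gluing of couplings we may assume that $\Lambda$ is defined on the same space.

We apply this to the point $x_1$ and the observable $x$, which has mean zero by symmetry. For all but countably many $\Lambda_1$ the orbit of $x_1$ avoids the end points. Conditions (I) and (III) then follow from (\ref{trans}) and (\ref{sum}). For (II), it is proved in \cite[Section 3.2]{KHK} that the Perron--Frobenius operator $\mathcal L$ satisfies
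\begin{equation}\label{LY}
{\rm Var}(\mathcal L\varphi)\le\frac2\Lambda{\rm Var}(\varphi)+2\left|\int\varphi\,\right| .
\end{equation}
If the image of an interval contains no whole cell, it is cut into at most two pieces, and the longer one is at least $\Lambda/2$ times as long as the original. So every interval eventually covers $I$. The map is therefore mixing, and its unique invariant density $\varrho$ is bounded below.

The variance is positive as well. Otherwise $x=u\circ f-u$ almost everywhere, with $u=\varrho^{-1}\sum_{n\ge1}\mathcal L^n(x\varrho)$. This function is bounded by (\ref{LY}), so displacements would be essentially bounded. But $g(I)$ contains a neighbourhood of the repelling fixed point $1$. Hence some iterate of $g$ maps a subinterval of $I$ onto $I+1$, and repeating this gives arbitrarily large displacements on sets of positive measure.

Since $N_n+x_n-x_0=(\Lambda-1)\sum_{i<n}x_i$, we conclude that $D>0$ and
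\begin{equation}\label{asip}
N_n=\sqrt{2D(\Lambda)}\,W(n)+O(n^{0.41})\qquad\mbox{almost surely}.
\end{equation}
In particular $v=0$. All but countably many slopes are left end points of such intervals $P$, and so countably many of them cover $(2,\infty)$ up to a countable set.

We now compare $J$ with the logarithm of the largest term of the series,
\[
T(s)=\max_n\,(ba_n-sn).
\]
Call a slope regular at scale $k\in\mathbb N$ if
\begin{eqnarray}
\fl ba_n\le n/2k\qquad\mbox{for }n\ge k^{2.01},\label{R1}\\
\fl |N_n-N_{n'}|\le k^{0.83}\qquad\mbox{for }n,n'\le2k^{2.01}\mbox{ with }|n-n'|\le k^{3/2}.\label{R2}
\end{eqnarray}
Almost every slope is regular at all large scales. This follows from (\ref{asip}), because $2.01\times0.41<0.83$, together with the law of the iterated logarithm and the almost sure bound $O(k^{3/4}\log k)$ on the relevant increments of $W$.

Let $k$ be large and $s=1/k$. For a regular slope the first index $\nu$ at which $T=T(s)$ is attained is at most $k^{2.01}$. By (\ref{size}) and (\ref{R1}),
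\begin{equation}\label{top}
\log|F|\le T^*:=T+3\log k\qquad\mbox{on }|t|=\rme^{-s}.
\end{equation}
Call a slope bad at scale $k$ if it is regular and $J(s)<T-k^{5/6}$. We shall show that the bad slopes are very few. The reason is that two series cannot both be small on the same part of a circle unless their coefficients agree for a long time.

For a bad slope let $U\ge0$ be the Poisson integral of $T^*-\log|F|$ in the disc $|t|<\rme^{-s}$. Then $\log|F|\le T^*-U$ in this disc, and $U(0)=T^*-J(s)$ lies between $k^{5/6}$ and $k^3$. Put $\rho=k^{-4/3}$ and cut the circle $|t|=\rme^{-s-\rho}$ into $Q=\lceil1/\rho\rceil$ equal arcs. Let $u_i$ be the integer part of the minimum of $U$ on the $i$-th arc. By Harnack's inequality, $U\le k^5$ on this circle, and on each arc $U$ varies at most by an absolute factor $A$. Thus the profile $(u_1,\dots,u_Q)$ takes at most $\exp[O(k^{4/3}\log k)]$ values, and
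\begin{equation}\label{prof}
\frac1Q\sum_iu_i\ge\frac{k^{5/6}}A-1 .
\end{equation}

Take two bad slopes with the same $\nu$, the same $N_1,\dots,N_\nu$ and the same profile, and mark the second by a tilde. They have the same $T$. We claim that $N_n=\tilde N_n$ for all $n\le\nu+\ell$, where $\ell=\lfloor k^{3/2}\rfloor$.

Suppose not, and let $n\le\nu+\ell$ be the first disagreement. Since $J\ge0$, we have $ba_\nu\ge T\ge k^{5/6}$. By (\ref{R2}), $m_n$ and $\tilde m_n$ then both have the sign of $m_\nu$. Hence $a_n$ and $\tilde a_n$ are different, and both equal $a_\nu+O(k^{0.83})$. Summing the geometric series in (\ref{F}) gives
\[
\log|c_n-\tilde c_n|\ge ba_\nu-O(k^{0.83}).
\]
The power series $F(t)-\tilde F(t)$ starts with $(c_n-\tilde c_n)t^n$. By Jensen's formula, the mean of $\log|F-\tilde F|$ over the circle $|t|=\rme^{-s-\rho}$ is at least
\[
\log|c_n-\tilde c_n|-(s+\rho)n\ge T-O(k^{0.83}),
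\]
where we used $s\ell\le k^{1/2}$ and $\rho n\le2k^{0.68}$. On the other hand $\log|F-\tilde F|\le T^*-u_i+\log2$ on the $i$-th arc. By (\ref{prof}) the same mean is at most $T-k^{5/6}/A+O(\log k)$. Since $0.83<5/6$, this is a contradiction for large $k$, and the claim follows.

So once $\nu$, a cylinder $\omega$ of order $\nu$ and a profile are fixed, the corresponding bad slopes lie in a single cylinder of order $\nu+\ell$. Its length is at most $C\Lambda_\omega^{-\nu}2^{-\ell}$. By (\ref{sum}) the bad slopes at scale $k$ have total measure at most
\[
Ck^{2.01}\exp[O(k^{4/3}\log k)]\;2^{-\ell},
\]
which is summable in $k$. Hence almost every slope is bad at only finitely many scales.

Together with (\ref{top}), this shows that $J(s)$ and $\max_{|t|=\rme^{-s}}\log|F|$ both equal $T(s)+O(s^{-5/6})$ along $s=1/k$. All three functions are monotone, and $T(\frac1{k+1})-T(\frac1k)=O(k^{0.01})$, so the estimate holds for all small $s$. Finally, the maxima that define $T(s)$ and $T_W(s/\kappa)$ are attained at times $O(s^{-2.01})$. Thus (\ref{asip}) gives $T(s)=\kappa T_W(s/\kappa)+O(s^{-5/6})$, and Proposition \ref{pr} is proved.

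\section{Diffusion coefficient from the outer zeros}

\begin{theorem}\label{th2}
Fix $\beta$ with $b={\rm Re}\,\beta>0$. For almost every $\Lambda>2$ the function $\zeta^{-1}(z,\beta)$ has infinitely many zeros in $|z|<\Lambda$, with $\epsilon_n=n^{-1/2+o(1)}$, and
\begin{eqnarray}
D(\Lambda)=\frac6{\pi^2b^2}\,\lim_{n\to\infty}\frac1{\log n}\sum_{j\le n}\log^2\frac\Lambda{|z_j|},\label{trace}\\
\limsup_{n\to\infty}\frac1{\sqrt{n\log\log n}}\sum_{j\le n}\log\frac\Lambda{|z_j|}=2b\sqrt{D(\Lambda)} .\label{lil}
\end{eqnarray}
The arguments $\phi_j$, weighted by $(\epsilon_j-s)^+/J(s)$, become uniformly distributed as $s\to0$, and $|z|=\Lambda$ is a natural boundary for meromorphic continuation.

If $\Lambda$ is drawn from any absolutely continuous law on $(2,\infty)$, then for $x>0$
\begin{equation}\label{kolm}
\lim_{s\to0}{\rm Prob}\left\{\frac{sJ(s)}{2b^2D(\Lambda)}\le x\right\}=\sum_{k\in\mathbb Z}(-1)^k\rme^{-2k^2x},
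\end{equation}
and $s^2\mathcal N(s)/(2b^2D(\Lambda))$ converges in law to the time $\tau$ at which $|W(y)|-y$ is largest. The mean of $\tau$ is $\pi^2/12$.
\end{theorem}

It suffices to work on one interval $P$ of Proposition \ref{pr}. We first collect some facts about $T_W$. The process $W_s(y)=sW(y/s^2)$ is again a Brownian motion, and $T_{W_s}(x)=sT_W(sx)$. The scaling flow $W\mapsto W_s$ is mixing. By Doob's formula \cite{Do}, the distribution function of $T_W(1)$ is the right side of (\ref{kolm}). Hence
\[
{\rm E}\,T_W(1)=\sum_{k\ge1}\frac{(-1)^{k+1}}{k^2}=\frac{\pi^2}{12},
\]
and the ergodic theorem, in the variable $\log(1/s)$, gives
\begin{equation}\label{erg}
\int_s^1T_W(u)\,\rmd u\sim\frac{\pi^2}{12}\log\frac1s\qquad\mbox{almost surely}.
\end{equation}
The law of the iterated logarithm gives $sT_W(s)=O(\log\log(1/s))$. In the other direction ${\rm Prob}\{sT_W(s)\le x\}\le2x$, because $\max_y(W(y)-y)$ is exponential with rate $2$. The Borel--Cantelli lemma along $s=2^{-i}$ and monotonicity then show that $sT_W(s)\log^2s$ stays bounded away from zero. By (\ref{star}),
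\begin{equation}\label{order}
J(s)=s^{-1+o(1)},\qquad sJ(s)=O(\log\log(1/s)).
\end{equation}
For any $0<\eta<1$ and small $s$, convexity gives
\[
\frac{J(s)-J(s^{1-\eta})}{s^{1-\eta}}\le\mathcal N(s)\le\frac{2J(s/2)}s .
\]
Thus $\mathcal N(s)=s^{-2+o(1)}$, that is, $\epsilon_n=n^{-1/2+o(1)}$.

We can now prove (\ref{trace}). The error term in (\ref{star}) is integrable at $s=0$, so (\ref{J}) and (\ref{erg}) give
\[
\sum_j[(\epsilon_j-s)^+]^2=2\int_s^\infty J(u)\,\rmd u\sim\frac{\pi^2\kappa^2}6\log\frac1s .
\]
Take $s=\epsilon_n$. The left side differs from $\sum_{j\le n}\epsilon_j^2$ by $2sJ(s)+ns^2$. Since $ns\le2J(s/2)$, this difference is $O(\log\log n)$ by (\ref{order}). Finally $\log(1/\epsilon_n)\sim\frac12\log n$ and $\kappa^2=2b^2D$, and (\ref{trace}) follows. An analogous logarithmic law for the squared slope of the concave majorant of $W$ itself was proved by Lifshits and Nikitin \cite{LN}.

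Let $K_W(n)=\inf_s[T_W(s)+ns]$ be the least concave majorant of $|W|$. The convexity argument above applies to $T_W$ too. So this infimum and the one in (\ref{Leg}) are both attained at points $s=n^{-1/2+o(1)}$. Since $5/12<3/7$, (\ref{star}) yields
\begin{equation}\label{strong}
L_n=\kappa K_W(n)+O(n^{3/7}).
\end{equation}
The function $\sqrt{2y\log\log y}$ is eventually concave, so $K_W$ obeys the same law of the iterated logarithm as $|W|$. This proves (\ref{lil}).

For the arguments of the zeros write $\log F=\sum\alpha_lt^l$ near $t=0$. For $l\ge1$ the Poisson--Jensen formula gives
\[
\fl\frac1{2\pi}\int_0^{2\pi}\rme^{-\rmi l\phi}\log|F(\rme^{-s+\rmi\phi})|\,\rmd\phi=\frac{\alpha_l\rme^{-ls}}2+\frac1l\sum_{\epsilon_j>s}\rme^{-\rmi l\phi_j}\sinh l(\epsilon_j-s).
\]
By (\ref{flat}), $\log|F|$ is within $O(s^{-5/6})$ of the constant $J(s)$ in $L^1(\rmd\phi)$, so the left side is $O(s^{-5/6})$. Since $\sum\epsilon_j^3<\infty$, replacing $l^{-1}\sinh l(\epsilon_j-s)$ by $\epsilon_j-s$ costs $O(1)$. Therefore
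\[
\sum_j(\epsilon_j-s)^+\rme^{-\rmi l\phi_j}=O(s^{-5/6})=o(J(s)),
\]
which is the stated equidistribution. As $J(s)\to\infty$, every sector contains infinitely many zeros. They accumulate at every point of $|z|=\Lambda$, and no meromorphic continuation is possible.

We turn to the limit laws. By (\ref{star}), $sJ(sx)-\kappa T_{W_s}(x/\kappa)\to0$ almost surely for each $x>0$. Because the scaling flow is mixing, $W_s$ becomes independent of $\Lambda$ as $s\to0$, and this remains true when the law of $\Lambda$ is multiplied by a density. For fixed $\kappa$ the process $\kappa T_W(\cdot/\kappa)$ has the law of $\kappa^2T_W(\cdot)$. So the finite dimensional distributions of $x\mapsto sJ(sx)/\kappa^2$ converge to those of $T_W$. At $x=1$ this is (\ref{kolm}).

A convex function has at most countably many corners. By scaling, $T_W$ is therefore almost surely differentiable at $1$, so $\tau$ is unique and equals $-T_W'(1)$. The quantity $-s^2\mathcal N(s)$ lies between the left and right difference quotients of $x\mapsto sJ(sx)$ at $x=1$. Hence $s^2\mathcal N(s)/\kappa^2$ converges in law to $\tau$. Differentiating ${\rm E}\,T_W(x)=\pi^2/(12x)$ gives ${\rm E}\,\tau=\pi^2/12$. Theorem \ref{th2} is proved.

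Formula (\ref{strong}) also shows where the zeros sit. The function $T_W$ is the larger of the two one-sided maxima for $W$ and $-W$. These are piecewise linear in $s$ \cite{Gr}, and so $K_W$ is piecewise linear too. Suppose that $K_W$ has slope $p$ on $[n_1,n_2]$, and let $h=\lceil n_2^{27/28}\rceil$. For $n_1+h\le j\le n_2-h$, the number $\epsilon_j$ lies between $(L_{j+h}-L_j)/h$ and $(L_j-L_{j-h})/h$. Therefore
\[
\epsilon_j=\kappa p+O(n_2^{-15/28})=\kappa p\,(1+o(1)).
\]
Each face of the Brownian majorant thus produces a ring of zeros near $|z|=\Lambda\rme^{-\kappa p}$. Up to $O(h)$, the number of zeros on the ring is at least the length of the face. A counting law of the usual kind, $\mathcal N(s)\sim{\rm const}\cdot s^{-2}$, fails for almost every slope, since by (\ref{lil}) $s^2\mathcal N(s)$ is unbounded.

\section{Conclusions}

The kneading determinant controls the outer zeros of the zeta function as well as the smallest one. For ${\rm Re}\,\beta\neq0$ their moduli follow the Newton polygon of the critical orbit. For a typical slope that orbit diffuses, so the zeros form rings with Brownian statistics, and $D$ is recovered from them by the logarithmic average (\ref{trace}).

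Two questions remain. We have not shown that the exceptional set in Theorem \ref{th1} is empty, and the null set of slopes in Theorem \ref{th2} may depend on $\beta$. We have also not treated purely imaginary $\beta$, where the coefficients of $F$ no longer grow exponentially with the displacement and the Newton polygon gives no information on the scale considered here.

\section*{References}
\begin{thebibliography}{99}
\bibitem{POE} Artuso R, Aurell E and Cvitanovi\'c P 1990 {\it Nonlinearity} {\bf 3} 325
\bibitem{KD} Klages R and Dorfman J R 1995 {\it Phys. Rev. Lett.} {\bf 74} 387; 1999 {\it Phys. Rev. E} {\bf 59} 5361
\bibitem{GK} Groeneveld J and Klages R 2002 {\it J. Stat. Phys.} {\bf 109} 821
\bibitem{C} Cristadoro G 2006 {\it J. Phys. A: Math. Gen.} {\bf 39} L151
\bibitem{BR} Baladi V and Ruelle D 1994 {\it Ergodic Theory Dynam. Systems} {\bf 14} 621
\bibitem{KHK} Keller G, Howard P J and Klages R 2008 {\it Nonlinearity} {\bf 21} 1719
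\bibitem{BK} Baladi V and Keller G 1990 {\it Commun. Math. Phys.} {\bf 127} 459
\bibitem{FLP} Flatto L, Lagarias J C and Poonen B 1994 {\it Ergodic Theory Dynam. Systems} {\bf 14} 237
\bibitem{Su} Suzuki S 2024 {\it Preprint} arXiv:2410.00411
\bibitem{BCJ} Butterley O, Canestrari G and Jain S 2022 {\it Preprint} arXiv:2205.12607
\bibitem{O} Ostrowski A 1940 {\it Acta Math.} {\bf 72} 99
\bibitem{KZ} Kabluchko Z and Zaporozhets D 2013 {\it Ann. Probab.} {\bf 41} 3542
\bibitem{H} Herman M R 1983 {\it Comment. Math. Helv.} {\bf 58} 453
\bibitem{Ki} Kiselman C O 1978 {\it Invent. Math.} {\bf 49} 137
\bibitem{S} Schnellmann D 2015 {\it Probab. Theory Relat. Fields} {\bf 162} 365 (arXiv:1309.2116)
\bibitem{Do} Doob J L 1949 {\it Ann. Math. Statist.} {\bf 20} 393
\bibitem{LN} Lifshits M A and Nikitin S E 2023 {\it Preprint} arXiv:2306.13305
\bibitem{Gr} Groeneboom P 1983 {\it Ann. Probab.} {\bf 11} 1016
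\end{thebibliography}
\end{document}
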